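# Finding large sparse subgraphs in polynomial space on graphs of small treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic programming on a tree decomposition uses space exponential in the width. For several problems this can be avoided if the graph is given with an elimination forest of small depth $d$. However, each known algorithm of this kind rests on a reformulation tailored to the constraints of the problem, and none covers Vertex Planarization.

We show that when the solution is sparse, the conversion is automatic. Suppose that a graph class excludes a topological minor and is recognized by a dynamic program that uses $b(\ell)$-bit states on bags of size $\ell$. Then a largest (induced) subgraph from this class can be found deterministically in time $2^{O(b(d)+d\log d)}n^{O(1)}$ and polynomial space.

In particular, weighted vertex deletion and edge deletion to any proper minor-closed class can be solved in time $2^{O(d\log d)}n^{1+o(1)}$ and polynomial space. This matches the parameter dependence of the exponential-space algorithm of Baste, Sau, and Thilikos. We obtain the same dependence on $d$ for finding a largest subgraph of bounded treewidth that satisfies a fixed $\mathsf{CMSO}_2$ sentence.

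## 1 Introduction

Dynamic programming over a tree decomposition is a standard way of solving hard problems on well-structured graphs. Its weak point is memory, as the tables are about as large as the running time. There is evidence that this cannot be helped when the parameter is treewidth [1, 26].

The situation is better for *treedepth*. An *elimination forest* of a graph $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins an ancestor to a descendant. The treedepth of $G$ is the least depth of such a forest. Given an elimination forest of depth $d$, one can solve Dominating Set [26], count perfect matchings [8], and solve Steiner Tree, Feedback Vertex Set [11], and Hamiltonian Cycle [14, 23] in time $2^{O(d)}n^{O(1)}$ and polynomial space, in some cases using randomness. Bergougnoux, Chekan, and Stamoulis [4] unified decision results of this kind in a meta-theorem for an existential logic with neighborhood, clique, connectivity, and acyclicity predicates. Polynomial-space algorithms with slightly superexponential running time are known for counting Hamiltonian cycles [3] and for finding small patterns [25].

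None of these algorithms is derived mechanically from the corresponding dynamic program. One first has to find an algebraic reformulation in which the state of a vertex is fixed once and for all. Nederlof et al. [23] describe the transfer from treewidth to treedepth as "far from automatic". They point to the standard $2^{O(\mathrm{tw}\log \mathrm{tw})}n^{O(1)}$-time dynamic programs as a case where it is unclear how to carry it out.

We study this question for the following family of problems, where $\mathcal H$ is a fixed class of graphs.

> **$\mathcal H$-Subgraph** (resp., **$\mathcal H$-Induced Subgraph**)
>
> *Input:* A graph $G$ with rational weights on vertices and edges.
>
> *Task:* Find a maximum-weight subgraph (resp., induced subgraph) of $G$ that belongs to $\mathcal H$, or report that there is none.

We also allow $\mathcal H$ to be a class of vertex-colored graphs. The coloring is then part of the solution, and the weight of a vertex may depend on its color.

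The best known special case is Vertex Planarization, which Jansen, Lokshtanov, and Saurabh [12] solved in time $2^{O(\mathrm{tw}\log \mathrm{tw})}n$. Their result was later extended to all minor-closed classes.

**Theorem 1.1** (Baste, Sau, and Thilikos [2]). *For every proper minor-closed class $\mathcal H$, the unweighted $\mathcal H$-Induced Subgraph problem can be solved in time $2^{O(\mathrm{tw}\log \mathrm{tw})}n^{O(1)}$ in $n$-vertex graphs of treewidth $\mathrm{tw}$.*

These algorithms use exponential space. To our knowledge, the best polynomial-space bound in terms of $d$, even for planarization, is $2^{O(d^2\log^2 d)}n^{O(1)}$. It comes from a generic trade-off in the style of [16]. If $n\geq 2^{d\log d}$, the tables have polynomial size. Otherwise, one recomputes their entries recursively on a tree decomposition of depth $O(\log n)$.

In this paper we show that the transfer is automatic whenever the solution excludes a topological minor. By a *scheme of size $b$* for $\mathcal H$ we mean a dynamic program on nice tree decompositions that tests membership in $\mathcal H$ and keeps $b(\ell)$ bits at a bag of size $\ell$. A class is *aperiodic* if, roughly speaking, it does not count identical pieces of a graph modulo an integer. All hereditary classes and all $\mathsf{MSO}_2$-definable classes are aperiodic. See Section 2.2 for both definitions.

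**Theorem 1.2.** *Let $\mathcal H$ be a fixed class that excludes some graph as a topological minor and has a scheme of size $b$. In $n$-vertex graphs given with an elimination forest of depth $d$, the problems $\mathcal H$-Subgraph and $\mathcal H$-Induced Subgraph can be solved deterministically*

1. *in time $2^{O(b(d)+d\log d)}n^{1+o(1)}$ and polynomial space, if $\mathcal H$ is aperiodic; and*
2. *in time $2^{O(b(d)+d\log d)}(nW)^{O(1)}$ and space $(nW)^{O(1)}$, if the weights are integers of absolute value at most $W$.*

*In the second case one can also count the subgraphs (resp., induced subgraphs) from $\mathcal H$ of each weight.*

The usual dynamic program has tables of size $2^{O(b(d)+d\log d)}$, indexed by a state and the restriction of the solution to a bag. Thus Theorem 1.2 removes the tables at the cost of a constant factor in the exponent. The scheme is used only as a black box.

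Let us remark that, as in [4, 11, 23], the forest is part of the input. An optimal one can be found in polynomial space and time $2^{O(d^2)}n^{O(1)}$ [22].

The idea of the proof is as follows. A plain top-down recursion guesses a new state at each of $d$ levels. We instead maintain a list of connected components that the solution still has to contain. When the recursion reaches the top vertex of such a component, we replace the component with the ones into which it falls apart. The states of replaced components can be recomputed from the states of those never replaced. By sparsity, the latter have $O(d)$ attachments in total. Hence an entire branch of the recursion has a description about as long as that of a single table entry.

### 1.1 Algorithmic consequences

We discuss three settings in which our algorithm applies.

**Minor-closed classes.** It follows from [2] that every proper minor-closed class has a scheme of size $O(\ell\log\ell)$; see Lemma 2.7. Edge deletion is the case of $\mathcal H$-Subgraph in which all vertices have sufficiently large weight. We obtain the following.

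**Theorem 1.3.** *Let $\mathcal H$ be a proper minor-closed class. Given a weighted $n$-vertex graph with an elimination forest of depth $d$, one can find a minimum-weight set of vertices (or of edges) whose deletion leaves a graph from $\mathcal H$ in time $2^{O(d\log d)}n^{1+o(1)}$ and polynomial space.*

Pilipczuk [24] reduced $k\times k$ Permutation Clique to Vertex Planarization with $d=O(k)$. So improving the exponent to $o(d\log d)$, even with exponential space, would give a $2^{o(k\log k)}$-time algorithm for that problem. We state this only as a reduction, since refutations of the Exponential Time Hypothesis have recently been announced (see [15]).

**Definable classes of bounded treewidth.** Fix an integer $t$ and a $\mathsf{CMSO}_2$ sentence $\varphi$. Let $\mathcal H_{t,\varphi}$ be the class of colored graphs of treewidth less than $t$ that satisfy $\varphi$. Exponential-space dynamic programs with $\ell^{O(\ell)}$ states for such classes appear in [18, 19]. These classes are also covered by Lemma 2.7, which gives a polynomial-space meta-theorem.

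**Theorem 1.4.** *For fixed $t$ and $\varphi$, given an elimination forest of depth $d$, the problems $\mathcal H_{t,\varphi}$-Subgraph and $\mathcal H_{t,\varphi}$-Induced Subgraph with polynomially bounded integer weights can be solved in time $2^{O(d\log d)}n^{O(1)}$ and polynomial space. If $\varphi$ uses no modular counting, then arbitrary weights are allowed and the time is $2^{O(d\log d)}n^{1+o(1)}$.*

Special cases include weighted Even Cycle Transversal, Cycle Packing, and packing disjoint minor models of any fixed connected graph $M$. For the last problem, note that a minimal model is a forest plus $|E(M)|$ edges. We ask for a subgraph in which every component has an $M$-minor and exactly one red vertex, and we maximize the number of red vertices.

**Dense graphs.** The exponent in our running time depends only on the number of *solution* vertices on a root-to-leaf path. This makes the algorithm useful for some deep forests too.

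**Corollary 1.5.** *Let $\mathcal H$ be a proper minor-closed class, or an $\mathsf{MSO}_2$-definable class of bounded treewidth. Suppose that $G$ is given with an elimination forest in which every root-to-leaf path induces a subgraph of $G$ with independence number at most $s$. Then $\mathcal H$-Induced Subgraph can be solved in time $n^{O(s)}$ and space $n^{O(1)}$.*

For solutions of bounded treewidth, Lokshtanov, Pilipczuk, and Rzążewski [19] achieve time $n^{O(s)}$ given only a tree decomposition of independence number $s$, but their tables have size $n^{O(s)}$.

## 2 Basic notation and tools

Graphs are finite and simple. We fix a finite set $\Sigma$ of colors. A *colored graph* is a graph with an arbitrary map from its vertices to $\Sigma$; for uncolored graphs we take $|\Sigma|=1$. Classes are closed under color-preserving isomorphism. Constants hidden in the $O(\cdot)$-notation depend on $\mathcal H$.

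A multiset is a finitely supported function with values in $\mathbb N$. Sums, differences, minima, and inequalities of multisets are pointwise. We work in the word RAM model and charge unit time for adding or comparing rational weights.

### 2.1 Elimination forests

Let $T$ be an elimination forest of $G$. Its depth $d$ is the largest number of vertices on a root-to-leaf path, and we assume $n\geq d\geq2$. A vertex is its own ancestor and descendant. Every connected subgraph of $G$ has a *top* vertex, which is an ancestor of all its vertices.

We will run our recursion on a balanced binary version of $T$.

**Lemma 2.1.** *In time $O(nD)$ one can build a rooted tree with at most $3n$ nodes and depth at most $D=3d+2\log_2 n+1$, called the* skeleton, *with the following properties. Every node $x$ is associated with disjoint sets $A_x,V_x\subseteq V(G)$. The set $A_x$ lies on a root-to-leaf path of $T$, the set $V_x$ is closed under taking descendants, and $N_G(V_x)\subseteq A_x$. At the root, $A_x=\emptyset$ and $V_x=V(G)$. Every node is of one of three kinds.*

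- **Leaf node.** *Here $V_x=\emptyset$. The sets $A_x$ at leaf nodes are exactly the root-to-leaf paths of $T$.*
- **Branch node.** *For some vertex $v$, the set $V_x$ consists of the descendants of $v$, and $A_x$ consists of its strict ancestors. There is one child $x'$, with $A_{x'}=A_x\cup\{v\}$ and $V_{x'}=V_x\setminus\{v\}$.*
- **Split node.** *There are two children $x_1,x_2$, with $A_{x_1}=A_{x_2}=A_x$. The sets $V_{x_1},V_{x_2}$ partition $V_x$, and no edge joins them.*

*Proof.* A node corresponds to a list $u_1,\dots,u_r$ of consecutive siblings in $T$, and $V_x$ is the set of their descendants. We start with the list of roots. An empty list gives a leaf node. A list with one vertex gives a branch node, and we continue with the children of that vertex.

For $r\ge2$, let $j$ be the least index such that the subtrees of $u_1,\dots,u_j$ contain more than half of $V_x$. Using at most two split nodes, cut the list into the nonempty lists among $(u_1,\dots,u_{j-1})$, $(u_j)$, and $(u_{j+1},\dots,u_r)$. Each of them is a singleton or covers at most half of $V_x$. So a path of the skeleton passes through at most $d+\log_2 n$ such cuts and at most $d$ branch nodes.

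There are $n$ branch nodes, at most $n$ leaf nodes, and fewer split nodes than leaf nodes. Once the sizes of subtrees are known, each level is built in time $O(n)$. ∎

### 2.2 Boundaried graphs and schemes

**Boundaried graphs.** A *boundaried graph* is a pair $\mathbf H=(H,S)$, where $H$ is a colored graph and $S\subseteq V(H)$. Vertices of the *boundary* $S$ are named by integers, and the other vertices are anonymous. The *frame* of $\mathbf H$ is the colored graph $H[S]$. We use the three operations of nice tree decompositions.

- *Introduce* adds a new boundary vertex, with a given color and given neighbors in $S$.
- *Forget* removes a vertex from the boundary, leaving it in the graph.
- The *join* $\mathbf H\oplus\mathbf F$ of two boundaried graphs with the same frame is their disjoint union with the two copies of the frame identified.

A *term* is an expression that builds a boundaried graph from copies of the empty graph using these operations. Every boundaried graph is built by some term. We write $\mathbf H^j$ for the join of $j$ copies of $\mathbf H$, and $\mathbf H\in\mathcal H$ for $H\in\mathcal H$.

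Two boundaried graphs are *equivalent*, written $\mathbf H\equiv\mathbf H'$, if they have the same frame and, for every $\mathbf F$ with this frame,
$$\mathbf H\oplus\mathbf F\in\mathcal H\iff\mathbf H'\oplus\mathbf F\in\mathcal H .$$

**Lemma 2.2.** *All three operations preserve equivalence.*

*Proof.* For join, this follows from associativity and commutativity. Introducing $v$ to $\mathbf H$ and joining with $\mathbf F$ gives the same graph as forgetting $v$ in $\mathbf F$ and joining with $\mathbf H$. Forgetting $v$ in $\mathbf H$ and joining with $\mathbf F$ gives the same graph as introducing $v$ to $\mathbf F$, as prescribed by the frame of $\mathbf H$, and joining with $\mathbf H$. ∎

**Schemes.** Throughout the paper, $b\colon\mathbb N\to\mathbb N\setminus\{0\}$ is polynomially bounded and computable in polynomial time, and $b(\ell)/(\ell+1)$ is nondecreasing. A *scheme of size $b$* for $\mathcal H$ assigns to every term a *state* in $\{0,1\}^{b(|S|)}$, where $S$ is the boundary of the graph that the term builds. We require two properties.

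- **(S1)** The state of a term is computed by a *transition* procedure from the last operation and from the frames and states of its arguments. The procedure accesses names of vertices only by comparing them. If all boundaries involved have size at most $\ell$, it uses time $2^{O(b(\ell))}$ and space $b(\ell)^{O(1)}$.
- **(S2)** There is a set of *accepting* states such that a term with empty boundary has an accepting state if and only if it builds a graph from $\mathcal H$.

By aborting computations that exceed their resources, we may assume that transitions return a string of the right length on every input.

A state *represents* $\mathbf H$ if it is the state of a term that builds a boundaried graph equivalent to $\mathbf H$.

**Lemma 2.3.**

1. *A transition applied to states representing the arguments of an operation returns a state representing its result.*
2. *Boundaried graphs that have the same frame and are represented by the same state are equivalent.*
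3. *A state representing $(H,\emptyset)$ is accepting if and only if $H\in\mathcal H$.*

*Proof.* Part 1 follows from Lemma 2.2. For part 2, take two terms with the same frame and state. Join each with a fixed term for $\mathbf F$, and forget all boundary vertices. By (S1) the resulting states are equal, so by (S2) both graphs or neither belong to $\mathcal H$. Part 3 follows from (S2) by taking $\mathbf F$ empty in the definition of equivalence. ∎

**Periodicity.** The class $\mathcal H$ is *aperiodic* if for all $\mathbf H,\mathbf F$ with the same frame, the truth value of $\mathbf H^j\oplus\mathbf F\in\mathcal H$ is eventually constant in $j$.

For a hereditary class this truth value is monotone in $j$, so the class is aperiodic. Classes definable in $\mathsf{MSO}_2$ are aperiodic too. Indeed, the vertices and edges of $\mathbf H^j\oplus\mathbf F$ form a fixed finite set together with $j$ copies of another one. So an $\mathsf{MSO}_2$ sentence about this graph translates to an $\mathsf{MSO}$ sentence about a bare $j$-element set, and the truth value of such a sentence is eventually constant.

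**Lemma 2.4.** *Suppose that $\mathcal H$ has a scheme. For every $h$ there are $\theta,p\ge1$ such that $\mathbf H^j\equiv\mathbf H^{j+p}$ whenever $j\ge\theta$ and $\mathbf H$ has fewer than $h$ boundary vertices. If $\mathcal H$ is aperiodic, one can take $p=1$.*

*Proof.* By Lemma 2.3, there are at most $L=2^{b(h)}$ equivalence classes with the frame of $\mathbf H$. Hence $\mathbf H^i\equiv\mathbf H^{i'}$ for some $1\le i<i'\le L+1$. By Lemma 2.2, we can take $\theta=L$ and $p=L!$.

Now let $\mathcal H$ be aperiodic. For each $\mathbf F$, the truth value of $\mathbf H^j\oplus\mathbf F\in\mathcal H$ is periodic for $j\ge L$ and eventually constant. So it is constant for $j\ge L$. ∎

### 2.3 Classes with small schemes

The *interior size* of $(H,S)$ is the number of vertices and edges of $H$ that are not in its frame. The next lemma computes representatives by brute force, as is customary for minor-closed classes [2, 21].

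**Lemma 2.5.** *Suppose that membership in $\mathcal H$ is decidable in polynomial time. Suppose also that, for some constant $\rho$, every $(H,S)$ is equivalent to a boundaried graph of interior size at most $\rho(|S|+1)$. Then $\mathcal H$ has a scheme of size $O(\ell\log\ell)$.*

*Proof.* Call boundaried graphs that satisfy this bound *compact*. Given its frame, a compact graph with $\ell$ boundary vertices can be encoded with $b(\ell)=\rho'(\ell+1)\lceil\log_2(\ell+2)\rceil$ bits, for a constant $\rho'$. Here boundary vertices are referred to by their ranks.

The state of a term encodes a compact graph equivalent to the one that the term builds. A transition decodes its arguments and applies the operation, obtaining a graph with $O(\ell+1)$ vertices. It then goes through all compact graphs with the right frame and returns the first equivalent one.

To test equivalence, it suffices to try all compact $\mathbf F$, since any other $\mathbf F$ can be replaced with an equivalent compact one. All of this takes time $2^{O(b(\ell))}$ and polynomial space. ∎

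We use the following result, which is the main technical step in the proof of Theorem 1.1. It is proved in [2] for a finer equivalence, which preserves containment of all minors up to a fixed size.

**Theorem 2.6** (Baste, Sau, and Thilikos [2]). *Let $\mathcal H$ be a proper minor-closed class. Every boundaried graph $(H,S)$ with $H\in\mathcal H$ is equivalent to one with $O(|S|+1)$ vertices.*

We also need three classical facts.

- For every $h$ there is an integer $a$ such that every graph $J$ with no $K_h$ topological minor has at most $a|V(J)|$ edges [20].
- If $\mathcal H$ is $\mathsf{CMSO}_2$-definable, then $\equiv$ has finitely many classes for each frame [7].
- Every minor-closed class is $\mathsf{MSO}_2$-definable and recognizable in polynomial time [27].

**Lemma 2.7.** *Every proper minor-closed class, and every class $\mathcal H_{t,\varphi}$, has a scheme of size $O(\ell\log\ell)$.*

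*Proof.* We verify the assumptions of Lemma 2.5.

First let $\mathcal H$ be minor-closed. If $H\notin\mathcal H$, then $(H,S)$ is equivalent to the disjoint union of its frame and a fixed graph outside $\mathcal H$. If $H\in\mathcal H$, apply Theorem 2.6. The resulting graph belongs to $\mathcal H$, as one sees by taking $\mathbf F$ to be the frame. So it also has $O(|S|+1)$ edges.

Now let $\mathcal H=\mathcal H_{t,\varphi}$. This class is $\mathsf{CMSO}_2$-definable and recognizable in linear time [5, 7]. If $\mathrm{tw}(H)\ge t$, then $(H,S)$ is equivalent to the disjoint union of its frame and $K_{t+1}$. Otherwise, we decompose $H$ as in the construction of signatures in [19] and apply protrusion replacement [6].

Take a rooted binary tree decomposition of $H$ with bags of size at most $t$. For every vertex of $S$, mark a node whose bag contains it. Let $Q$ be the closure of the marked nodes under lowest common ancestors. Then $|Q|\le2|S|$. Removing $Q$ leaves at most $2|Q|+1$ subtrees, each adjacent to at most two nodes of $Q$.

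Let $S'$ be the union of the bags of $Q$. Let $Y_j$ consist of the vertices outside $S'$ that appear in the bags of the $j$-th subtree. The sets $Y_j$ partition $V(H)\setminus S'$, and each $N_j=N_H(Y_j)$ is a subset of $S'$ of size at most $2t$.

One at a time, replace each $(H[Y_j\cup N_j],N_j)$ with a smallest equivalent boundaried graph. This graph has constant size, because up to renaming there are finitely many frames with at most $2t$ vertices. Each replacement preserves the equivalence class of $(H,S)$, since in any join with $(H,S)$ the neighborhood of $Y_j$ is still $N_j$. Finally, $H[S']$ has at most $2t|S|$ vertices and $2t^2|S|$ edges. So the resulting graph has interior size $O(|S|+1)$. ∎

## 3 Traces

From now on, we fix a class $\mathcal H$ with a scheme of size $b$, and an integer $h\ge2$ such that no graph in $\mathcal H$ has $K_h$ as a topological minor. Let $a$ be the corresponding density constant, and let $\theta,p$ be given by Lemma 2.4. We also fix $G$, $T$, the skeleton, and an integer $k$ with $1\le k\le d$. A subgraph of $G$ is *$k$-thin* if it has at most $k$ vertices on every root-to-leaf path of $T$.

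In this section we define traces, which record the choices made along one branch of the recursion. We show that a small family of traces accounts for all $k$-thin solutions.

**Components in sparse graphs.** We start with the property of $\mathcal H$ that we rely on. The first half of the proof is a greedy argument known from kernelization [13].

**Lemma 3.1.** *There is a constant $c_0$ such that for every $H\in\mathcal H$ and $B\subseteq V(H)$:*

1. *$H[B]$ has at most $c_0|B|$ edges;*
2. *the components of $H-B$ have at most $c_0|B|+1$ distinct neighborhoods; and*
3. *the sum of $|N(C)|$ over the components $C$ of $H-B$ with $|N(C)|\ge h$ is at most $c_0|B|$.*

*Proof.* Part 1 holds whenever $c_0\ge a$.

Consider any family $\mathcal X$ of disjoint connected subgraphs of $H-B$. Start with the edgeless graph $J$ on $B$, and process the members of $\mathcal X$ in turn. If the current member has two neighbors in $B$ that are not yet adjacent in $J$, add one such edge to $J$.

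The final graph $J$ is a topological minor of $H$. So it has at most $a|B|$ edges, is $2a$-degenerate, and contains no $K_h$. If a member of $\mathcal X$ added no edge, then its neighborhood in $B$ is a clique of $J$. Hence
$$\text{at most $a|B|$ members of $\mathcal X$ have at least $h$ neighbors in $B$.}\tag{1}$$
By degeneracy, $J$ has at most $4^a|B|+1$ cliques. Taking $\mathcal X$ to be the family of components proves part 2.

For part 3, let $C$ be a component with $|N(C)|\ge h$. Take a rooted spanning tree of $C$, and assign every vertex of $N(C)$ to one of its neighbors in $C$. As long as possible, choose a deepest vertex whose current subtree is assigned at least $h$ vertices, and remove this subtree. Call the removed subtrees *chunks*. There is at least one chunk, and fewer than $h$ vertices are assigned to what remains. So at least half of $N(C)$ is assigned to chunks.

Consider a chunk with root $z$ that is assigned $r$ vertices. Within the chunk, the subtree of each child of $z$ is assigned fewer than $h$ of them. Take the edges from $z$ to the vertices assigned to $z$. For each child whose subtree is assigned some vertex, take also one path from $z$ through this subtree to such a vertex. We obtain at least $r/h$ paths from $z$ to $B$ that share only $z$.

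By (1), all components together contain at most $a|B|$ chunks. The selected paths form a subdivision of a simple bipartite graph between the roots of the chunks and $B$. So there are at most $a(a+1)|B|$ paths, and the sum in part 3 is at most $2ha(a+1)|B|$. ∎

**Types.** A *type* is a pair $\tau=(S,q)$, where $S\subseteq V(G)$ is its *boundary* and $q\in\{0,1\}^{b(|S|)}$. It is *small* if $|S|<h$, and *large* otherwise. The *size* of a multiset $m$ of types is
$$\|m\|=\sum_{\tau=(S,q)}m(\tau)\,(|S|+1).$$

As is usual for graphs of bounded treedepth (see e.g. [9]), we truncate multiplicities. Let $\mathrm{red}(m)$ be obtained from $m$ by replacing every multiplicity $j\ge\theta$ of a small type with $\theta+((j-\theta)\bmod p)$. We call $m$ *reduced* if $\mathrm{red}(m)=m$.

For a reduced $m$, let $\mathrm{sat}(m)$ be the set of small types of multiplicity at least $\theta$. Let $\mathrm{core}(m)$ be obtained from $m$ by lowering the multiplicities of these types to $\theta$.

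Next we define how types are combined. Let $R'$ be a colored subgraph of $G$ containing a vertex $v$. Let $m$ be a multiset of types $(S,q)$ with $v\in S\subseteq V(R')$. Let $S^+$ be the union of $N_{R'}[v]$ and the boundaries of these types. We run the following transitions in a fixed order, reading all frames from $R'[S^+]$.

1. Compute a state for $(R'[S^+],S^+)$ by introducing its vertices to the empty graph.
2. For each $(S,q)$ in $m$, with multiplicity, introduce the vertices of $S^+\setminus S$ to $q$.
3. Join all these states and forget $v$, obtaining a state $q^*$.

We set $\mathrm{comb}(R',v,m)=(S^+\setminus\{v\},q^*)$.

Let $P$ be a colored subgraph of $G$ and let $v\in V(P)$. By $C_v$ we denote the component containing $v$ in the subgraph of $P$ induced by the descendants of $v$. Every component of $C_v-v$ is adjacent to $v$ and equals $C_u$ for its top vertex $u$. So we can define the *type of $C_v$* recursively as
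$$\mathrm{comb}(R',v,\mathrm{red}(m^v)).$$
Here $R'$ is the subgraph of $P$ induced by the ancestors of $v$, and $m^v$ is the multiset of types of the components of $C_v-v$. By induction, this type has boundary $N_P(C_v)$. It depends only on $T$ and the boundaried graph $\mathbf C_v=(P[N_P[C_v]],N_P(C_v))$, viewed as a subgraph of $G$.

A reduced multiset of types with empty boundary is *accepting* if joining its states, in a fixed order and starting from the state of the empty graph, gives an accepting state.

**Lemma 3.2.** *The state in the type of $C_v$ represents $\mathbf C_v$. Moreover, if $m$ is the multiset of types of the components of $P$, then $P\in\mathcal H$ if and only if $\mathrm{red}(m)$ is accepting.*

*Proof.* We use induction on $|V(C_v)|$. Applying the three steps above to the boundaried graphs $\mathbf C_u$, for all components $C_u$ of $C_v-v$, builds $\mathbf C_v$.

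By induction and Lemma 2.3(2), components of the same type give equivalent boundaried graphs. So we may replace all of them with copies of one graph $\mathbf C$. Introducing vertices to $j$ copies of $\mathbf C$ and joining them gives the same result as introducing these vertices to $\mathbf C^j$. Therefore, by Lemmas 2.2 and 2.4, passing from $m^v$ to $\mathrm{red}(m^v)$ does not change the equivalence class of the result. The first claim now follows from Lemma 2.3(1).

The second claim follows in the same way, using also Lemma 2.3(3). ∎

**Defining traces.** A *trace* at a node $x$ consists of an initial move, followed by one move at each strict ancestor of $x$ in the skeleton, from the root downwards. It determines a *configuration* $(R,\mu,\Phi)$. Here $R$ is a colored subgraph of $G[A_x]$, whose vertex set we denote by $B$. Further, $\mu$ is a multiset of types, $\Phi$ is a set of types, and all their boundaries are contained in $B$.

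The elements of $\mu$ are called *tokens*. Intuitively, each token has to be realized by a component of the solution inside $V_x$, and any further components must have types in $\Phi$. The moves are as follows.

- **Initial move.** This is an accepting multiset $m$. It gives the configuration $(\emptyset,\mathrm{core}(m),\mathrm{sat}(m))$ at the root.

- **Skip move,** at a branch node. The configuration passes unchanged to the child.

- **Take move,** at a branch node with vertex $v$. This is a pair $\alpha=(R',m)$. Here $R'$ is a colored subgraph of $G$ on $B\cup\{v\}$ with $R'[B]=R$, and $m$ is a reduced multiset of types $(S,q)$ with $v\in S\subseteq B\cup\{v\}$.

  Let $\tau_\alpha=\mathrm{comb}(R',v,m)$. If $\mu(\tau_\alpha)\ge1$, the move *consumes* a token, and we set $\mu^-=\mu-\{\tau_\alpha\}$. Otherwise the move is allowed only if $\tau_\alpha\in\Phi$, and we set $\mu^-=\mu$. The child receives
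$$(R',\ \mu^-+\mathrm{core}(m),\ \Phi\cup\mathrm{sat}(m)).$$

- **Split move,** at a split node. This is a multiset $\lambda\le\mu$. The children $x_1$ and $x_2$ receive, respectively,
$$(R,\lambda,\Phi_\lambda)\quad\text{and}\quad(R,\mu-\lambda,\Phi),\qquad\text{where }\Phi_\lambda=\{\tau\in\Phi:\lambda(\tau)=\mu(\tau)\}.$$
  In the trace at either child, the tokens sent to the other child are said to be *dropped*.

Initial moves and take moves *create* the tokens in $\mathrm{core}(m)$. We write $\eta\circ\mathrm{skip}$ and $\eta\circ\alpha$ for the extensions of a trace $\eta$ at a branch node, and $\eta^\lambda_1,\eta^\lambda_2$ for its extensions at a split node.

Let $\delta$ be the multiset of all tokens dropped along a trace. The *load* of the trace is
$$|E(R)|+\|\mu\|+\|\delta\|.$$
Note that consumed tokens do not contribute to the load. Set
$$c=3c_0+\theta h\,2^{b(h)}(c_0+1).$$
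A trace is *light* if it and all its prefixes have $|B|\le k$ and load at most $ck$. Skip moves and split moves change neither quantity, so they preserve lightness.

**Traces induced by a solution.** A *partial solution* for $(x,R)$ is a colored subgraph $P$ of $G[B\cup V_x]$ that contains $B$ and satisfies $P[B]=R$. Each component of $P-B$ equals $C_u$ for its top vertex $u$. The *profile* $m_x(P)$ is the multiset of types of these components.

A multiset $m$ *meets* $(\mu,\Phi)$ if $m\ge\mu$ and $m-\mu$ is supported on $\Phi$. Observe that every $m$ meets $(\mathrm{core}(\mathrm{red}(m)),\mathrm{sat}(\mathrm{red}(m)))$.

Let $\eta$ be a trace at $x$ with configuration $(R,\mu,\Phi)$. A partial solution for $(x,R)$ *meets* $\eta$ if its profile meets $(\mu,\Phi)$.

**Lemma 3.3.** *Let $\eta$ be a trace at $x$ with configuration $(R,\mu,\Phi)$, and let $P$ be a partial solution for $(x,R)$.*

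1. *Let $x$ be a branch node with vertex $v\notin V(P)$. Then $P$ meets $\eta$ if and only if it meets $\eta\circ\mathrm{skip}$.*
2. *Let $x$ be a branch node with vertex $v\in V(P)$, and let $\alpha=(P[B\cup\{v\}],\mathrm{red}(m^v))$. Then $P$ meets $\eta$ if and only if $\alpha$ is allowed and $P$ meets $\eta\circ\alpha$.*
3. *Let $x$ be a split node, and let $P_i$ be the restriction of $P$ to $B\cup V_{x_i}$. Then $P$ meets $\eta$ if and only if there is $\lambda\le\mu$ such that $P_i$ meets $\eta_i^\lambda$ for $i=1,2$. There is at most one such $\lambda$.*

*Proof.* Part 1 is immediate.

For part 2, let $m^\circ$ be the multiset of types of the components of $P-B$ other than $C_v$. The type of $C_v$ is $\tau_\alpha$, so
$$m_x(P)=m^\circ+\{\tau_\alpha\}\qquad\text{and}\qquad m_{x'}(P)=m^\circ+m^v.\tag{2}$$
The boundaries of the types in $m^v$ contain $v$, while those in $m^\circ$, $\mu$, and $\Phi$ do not. By the observation preceding the lemma, if $\alpha$ is allowed, then $P$ meets $\eta\circ\alpha$ exactly when $m^\circ$ meets $(\mu^-,\Phi)$. On the other hand, $m^\circ+\{\tau_\alpha\}$ meets $(\mu,\Phi)$ exactly when $\alpha$ is allowed and $m^\circ$ meets $(\mu^-,\Phi)$.

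For part 3, write $m_i=m_{x_i}(P_i)$, so that $m_x(P)=m_1+m_2$. Suppose that $m_1$ meets $(\lambda,\Phi_\lambda)$ and $m_2$ meets $(\mu-\lambda,\Phi)$. Then $m_1+m_2$ meets $(\mu,\Phi)$. Moreover, $m_1(\tau)>\lambda(\tau)$ is possible only if $\lambda(\tau)=\mu(\tau)$. Hence $\lambda=\min(m_1,\mu)$, which gives uniqueness.

Conversely, suppose that $m_1+m_2$ meets $(\mu,\Phi)$, and let $\lambda=\min(m_1,\mu)$. If $m_1(\tau)>\lambda(\tau)$, then $m_1(\tau)>\mu(\tau)=\lambda(\tau)$, and so $\tau\in\Phi_\lambda$. Also $m_2\ge\mu-\lambda$, with equality outside $\Phi$. ∎

Thus a partial solution that meets $\eta$ at a non-leaf node selects a unique move. Repeating this at the children, we see that it *induces* one trace at every descendant of $x$. We say that $P$ *fits* $\eta$ if it meets $\eta$ and all the induced traces are light.

A colored subgraph $H\in\mathcal H$ of $G$ is a partial solution at the root. By Lemma 3.2, its reduced profile is an initial move. We denote the corresponding trace by $\eta_H$, and note that $H$ meets $\eta_H$.

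**Lemma 3.4.** *A colored subgraph $H\in\mathcal H$ of $G$ fits $\eta_H$ if and only if it is $k$-thin.*

*Proof.* The trace induced at a node $x$ has $B=V(H)\cap A_x$ and $R=H[B]$. Considering the leaf nodes, we see that if $H$ fits $\eta_H$, then it is $k$-thin.

Conversely, let $H$ be $k$-thin, so that $|B|\le k$ at every node $x$. We bound the load at $x$.

Let $y_1,\dots,y_r$ be the nodes that lie outside the root-to-$x$ path and are children of strict ancestors of $x$. The sets $V_x,V_{y_1},\dots,V_{y_r}$ are pairwise disjoint, avoid $A_x$, and have all their neighbors in $A_x$. So the components of $H$ restricted to these sets are distinct components of $H-B$.

Every dropped token was sent to one of the nodes $y_i$. At each of $x,y_1,\dots,y_r$, the restriction of $H$ meets the induced trace. Consequently, the tokens of $\mu+\delta$ can be mapped injectively to components of $H-B$, so that the boundary of a token is the neighborhood of its image.

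By Lemma 3.1(3), the tokens of large types have total size at most $2c_0|B|$. By Lemma 3.1(2), at most $2^{b(h)}(c_0|B|+1)$ small types occur in $\mu+\delta$.

All tokens of one type are created by a single move. This is the take move at the deepest vertex of the boundary, or the initial move if the boundary is empty. So every small type has at most $\theta$ tokens, each of size at most $h$. Adding the at most $c_0|B|$ edges of $R$, we find that the load is at most $ck$. ∎

**Counting traces.** We now prove the key estimate. The consumed tokens of a light trace may have total size $\Omega(k^2)$, so we cannot afford to write them down. However, they can be recomputed.

**Lemma 3.5.** *There are at most $2^{O(b(k))}D^{O(k)}$ light traces at each node $x$.*

*Proof.* We describe a light trace by four pieces of data.

1. *The graph $R$.* It has at most $k$ vertices, all in $A_x$, and at most $ck$ edges. This takes $O(k\log D)$ bits.

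2. *The tokens of $\mu+\delta$,* where each dropped token is labeled with the split node at which it was dropped. A token $(S,q)$ takes $O((|S|+1)\log D)+b(|S|)$ bits. We have $b(|S|)\le(|S|+1)\,b(k)/(k+1)$ and $\|\mu+\delta\|\le ck$. So the total is $O(k\log D+b(k))$ bits.

3. *One bit for every take move,* telling whether it consumed a token.

4. *The residues* $m(\tau)-\theta\in\{0,\dots,p-1\}$ for $\tau\in\mathrm{sat}(m)$, for the multiset $m$ of every initial or take move. They are listed from the last move to the first, and within a move in a fixed order of types. Each of these types gives rise to at least one token. At most $(c+1)k$ tokens are created in total, as at most $k$ are consumed. So this takes $O(k)$ bits.

It remains to show that these data determine the trace. Let $v_1,\dots,v_r$ be the vertices of $R$ from top to bottom. They tell us which branch nodes have take moves. The $i$-th take move has the form $\alpha_i=(R[\{v_1,\dots,v_i\}],m_i)$. We recover $m_r,m_{r-1},\dots,m_1$ in this order.

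Suppose that $m_j$ is known for all $j>i$. Then we can compute each $\tau_{\alpha_j}$, and item 3 tells us which of them were consumed.

The tokens created by $\alpha_i$ are exactly those tokens of the trace whose boundary has $v_i$ as its deepest vertex. Each of them is either in $\mu+\delta$ or was consumed by some $\alpha_j$ with $j>i$. Hence we know $\mathrm{core}(m_i)$. This determines $\mathrm{sat}(m_i)$, and item 4 then gives $m_i$. The initial move is recovered in the same way from the tokens with empty boundary.

Finally, we follow the path from the root to $x$. At each split node we know the current configuration, the child in which the path continues, and, by item 2, the dropped tokens. This determines the split move. ∎

## 4 The algorithm

We derive Theorem 1.2 from an algorithm that sums the weights of all solutions in a commutative semiring $\mathbb K$.

Every vertex $v$ is given a function $w_v\colon\Sigma\cup\{\bot\}\to\mathbb K$, and every edge $uv$ is given a function $w_{uv}\colon\{0,1\}\to\mathbb K$. For a colored subgraph $H$ of $G$, let $\gamma(v)$ be the color of $v$ in $H$, with $\gamma(v)=\bot$ if $v\notin V(H)$. Define
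$$w(H)=\prod_{v\in V(G)}w_v(\gamma(v))\ \cdot\prod_{uv\in E(G[V(H)])}w_{uv}\big([uv\in E(H)]\big),$$
where the bracket is $1$ if the condition holds and $0$ otherwise. Let $Z$ be the sum of $w(H)$ over all $k$-thin colored subgraphs $H\in\mathcal H$ of $G$.

**Theorem 4.1.** *Let $\mathbb K$ be any commutative semiring if $p=1$, and a commutative algebra over $\mathbb Q(e^{2\pi i/p})$ otherwise. Then $Z$ can be computed in $2^{O(b(k))}(d+\log n)^{O(k)}\,n$ steps, where an operation in $\mathbb K$ counts as one step. Besides the input, the algorithm stores $O(d+\log n)$ elements of $\mathbb K$ and polynomially many bits.*

To handle residues modulo $p$ we use the discrete Fourier transform, as in [4, 17]. Let $\Omega$ be the set of complex $p$-th roots of unity, viewed as elements of $\mathbb K$. For a map $\chi\colon\Phi\to\Omega$ and a multiset $m$ supported on $\Phi$, write $\chi^m=\prod_{\tau\in\Phi}\chi(\tau)^{m(\tau)}$. For a reduced multiset $m$ and a map $\xi\colon\mathrm{sat}(m)\to\Omega$, let
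$$\kappa(m,\xi)=p^{-|\mathrm{sat}(m)|}\,\big(\xi^{\,m-\mathrm{core}(m)}\big)^{-1}.$$
If $m'$ meets $(\mathrm{core}(m),\mathrm{sat}(m))$, then orthogonality of characters gives
$$\sum_{\xi\colon\mathrm{sat}(m)\to\Omega}\kappa(m,\xi)\,\xi^{\,m'-\mathrm{core}(m)}=[\mathrm{red}(m')=m].\tag{3}$$
For $p=1$, both sides equal $1$ and no subtraction or division occurs. A reader interested only in aperiodic classes may ignore $\chi$, $\xi$, and $\kappa$.

For a partial solution $P$ at a node $x$, let $w_x(P)$ be the product of those factors of $w(P)$ that correspond to vertices in $V_x$ or to edges with an endpoint in $V_x$. For a light trace $\eta$ at $x$ with configuration $(R,\mu,\Phi)$, and for $\chi\colon\Phi\to\Omega$, we will compute
$$Z[\eta,\chi]=\sum_{P\text{ fits }\eta}w_x(P)\,\chi^{\,m_x(P)-\mu}.$$
Note that the range of summation does not depend on $\chi$. This is why discarding traces that are not light is compatible with (3).

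### 4.1 Obtaining the solution

Identify each initial move with the trace at the root that consists of this move. Every such trace is light, since its load is at most $\theta2^{b(0)}\le c$. We claim that
$$Z=\sum_{m\text{ accepting}}\ \sum_{\xi\colon\mathrm{sat}(m)\to\Omega}\kappa(m,\xi)\,Z[m,\xi].\tag{4}$$

By (3), the inner sum is the total weight of the colored subgraphs $H$ that fit $m$ and have reduced profile $m$. By Lemma 3.2, the reduced profile of $H$ is accepting exactly when $H\in\mathcal H$. In that case, by Lemma 3.4, $H$ fits it exactly when $H$ is $k$-thin. This proves (4). The sum has a constant number of terms.

### 4.2 Computing the values $Z[\cdot,\cdot]$

We compute $Z[\eta,\chi]$ by recursion, without storing any results for later use.

**Leaf node.** We return $1$ if $\mu$ is empty, and $0$ otherwise.

**Branch node.** Let $v$ be the vertex of the node. For a take move $\alpha=(R',m)$, let $\gamma(v)$ be the color of $v$ in $R'$, and set
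$$w(\alpha)=w_v(\gamma(v))\prod_{u\in B\cap N_G(v)}w_{uv}\big([uv\in E(R')]\big).$$
Let $\varepsilon(\alpha)=1$ if $\alpha$ consumes a token, and $\varepsilon(\alpha)=\chi(\tau_\alpha)$ otherwise. We return
$$w_v(\bot)\,Z[\eta\circ\mathrm{skip},\chi]+\sum_{\alpha=(R',m)}w(\alpha)\,\varepsilon(\alpha)\sum_{\xi\colon\mathrm{sat}(m)\to\Omega}\kappa(m,\xi)\,Z[\eta\circ\alpha,\chi\cup\xi].\tag{5}$$
Here $\alpha$ ranges over the allowed take moves for which $\eta\circ\alpha$ is light. The domains of $\chi$ and $\xi$ are disjoint, since only types in the latter have $v$ in their boundaries.

**Split node.** We try all ways of dividing the tokens, in the spirit of classical polynomial-space divide and conquer [10]. We return
$$\sum_{\lambda\le\mu}Z[\eta_1^\lambda,\chi|_{\Phi_\lambda}]\cdot Z[\eta_2^\lambda,\chi].\tag{6}$$

### 4.3 Correctness

We check that each of the three expressions equals $Z[\eta,\chi]$.

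**Leaf node.** The only partial solution is $R$. It has empty profile and $w_x(R)=1$. Since $\eta$ is light, $R$ fits $\eta$ exactly when $\mu$ is empty.

**Branch node.** By Lemma 3.3(1), the first term of (5) is the contribution of the partial solutions that fit $\eta$ and avoid $v$. Every other partial solution that fits $\eta$ selects exactly one take move $\alpha$, and $\eta\circ\alpha$ is light.

Fix an allowed move $\alpha=(R',m)$ with $\eta\circ\alpha$ light. Consider a partial solution $P$ that fits $\eta\circ\alpha$. Write its profile at the child $x'$ as $m^\circ+m^v$, where $m^v$ consists of the types with $v$ in the boundary. Then $m^v$ meets $(\mathrm{core}(m),\mathrm{sat}(m))$, and $P$ contributes
$$w_{x'}(P)\,\chi^{\,m^\circ-\mu^-}\,\xi^{\,m^v-\mathrm{core}(m)}$$
to $Z[\eta\circ\alpha,\chi\cup\xi]$.

By (3), summing over $\xi$ with coefficients $\kappa(m,\xi)$ retains exactly those $P$ with $\mathrm{red}(m^v)=m$. By Lemma 3.3(2), these are exactly the partial solutions that fit $\eta$ and select $\alpha$. For each of them we have $w_x(P)=w(\alpha)\,w_{x'}(P)$. By (2), we also have
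$$\chi^{\,m_x(P)-\mu}=\varepsilon(\alpha)\,\chi^{\,m^\circ-\mu^-}.$$
So the term of (5) indexed by $\alpha$ is their total contribution to $Z[\eta,\chi]$.

**Split node.** Since no edge joins $V_{x_1}$ to $V_{x_2}$, partial solutions $P$ correspond bijectively to pairs $(P_1,P_2)$. Moreover, $w_x(P)=w_{x_1}(P_1)\,w_{x_2}(P_2)$.

By Lemma 3.3(3), $P$ fits $\eta$ if and only if there is $\lambda$ such that $P_i$ fits $\eta_i^\lambda$ for $i=1,2$, and this $\lambda$ is unique. Finally,
$$m_x(P)-\mu=\big(m_{x_1}(P_1)-\lambda\big)+\big(m_{x_2}(P_2)-(\mu-\lambda)\big).$$
Hence (6) equals $Z[\eta,\chi]$.

### 4.4 Running time

A call in the recursion tree is uniquely identified by its node, its trace, and the sequence of maps $\xi$ chosen on the way to it. As shown in the proof of Lemma 3.5, the domains of these maps have at most $(c+1)k$ elements in total. By that lemma, the number of calls is at most
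$$3n\cdot p^{(c+1)k}\cdot2^{O(b(k))}D^{O(k)}=2^{O(b(k))}D^{O(k)}\,n.$$

Consider now the work done inside one call, excluding its subcalls. At a split node there are at most $2^{ck}$ choices of $\lambda$.

At a branch node, take moves are considered only if $|B|<k$. There are $2^{O(k)}$ choices of $R'$. We need only multisets $m$ with $\|\mathrm{core}(m)\|\le ck$, and hence $\|m\|\le pck$. As in item 2 of the proof of Lemma 3.5, each of them has a canonical encoding, as a sorted list, with $O(b(k)+k\log D)$ bits. We go through all strings of this length and keep the canonical encodings.

Computing $\tau_\alpha$ takes $O(k^2)$ transitions on boundaries of size at most $k$. A subcall is made only after we have checked that the move is allowed and the new trace is light. So one call takes $2^{O(b(k))}D^{O(k)}$ steps, which gives the claimed total.

The recursion has depth at most $D$. Each active call stores a configuration, its load, the map $\chi$, a few counters, and $O(1)$ elements of $\mathbb K$. Since $b$ is polynomially bounded, this data and the workspace for transitions take polynomial space. This proves Theorem 4.1. ∎

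*Proof of Theorem 1.2.* Take $k=d$, so that every subgraph is $k$-thin. If $\log n\le d^2$, then $(d+\log n)^{O(d)}=2^{O(d\log d)}$. Otherwise this quantity is at most $2^{O(\sqrt{\log n}\log\log n)}=n^{o(1)}$.

To forbid a choice at a vertex or an edge, we give it the zero of $\mathbb K$ as its weight. In particular, doing this for all values $w_{uv}(0)$ restricts the sum to induced subgraphs.

For part 1 we have $p=1$, and we use the semiring $(\mathbb Q\cup\{-\infty\},\max,+)$. Along with its value, each call returns an optimal partial solution as a linked list of the vertices and edges chosen in $V_x$. Lists are concatenated at split nodes and freed when discarded. Each active call holds $O(1)$ lists, so the bounds on time and space still hold.

For part 2 we use Laurent polynomials in $z$ over $\mathbb Q(e^{2\pi i/p})$, and encode a weight $j$ as $z^j$. The coefficient of $z^j$ in $Z$ is the number of solutions of weight $j$.

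By definition, every $Z[\eta,\chi]$ is a sum of $2^{O(n^2)}$ monomials, with exponents of absolute value at most $n^2W$ and coefficients in $\Omega$. The sums (4)–(6) have $2^{n^{O(1)}}$ terms, and their denominators divide $p^{(c+1)k}$. So all intermediate values have $(nW)^{O(1)}$ bits. An optimal solution is found by fixing the choices at vertices and edges one at a time, which takes polynomially many runs. ∎

Theorems 1.3 and 1.4 follow from Theorem 1.2 and Lemma 2.7. For Corollary 1.5, note that graphs in $\mathcal H$ have chromatic number at most $2a+1$. So every induced subgraph of $G$ that belongs to $\mathcal H$ is $k$-thin for $k=\min\{d,(2a+1)s\}$. We apply Theorem 4.1 with this $k$, as in part 1 above.

## 5 Conclusion

We showed that, for solutions excluding a topological minor, dynamic programming on tree decompositions can be converted to a polynomial-space algorithm on elimination forests without looking inside the states. The conversion costs a factor of $2^{O(d\log d)}$. Thus it preserves the form of slightly superexponential and larger running times, but it does not recover the single-exponential algorithms of [4, 11, 23]. We do not know whether a black-box conversion exists in that regime.

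It would also be interesting to drop the assumption of sparsity. We use it only through Lemma 3.1, to show that the components that need to be remembered have linear total boundary. Without it, a short state may arise from many components in very many ways, and our encoding of traces becomes too long.

Finally, for classes that are not aperiodic, we rely on cancellation and hence on small weights. We leave open whether Theorem 1.4 holds for arbitrary weights in the presence of modular counting.
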